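\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BB}{\mathbf B}
\newcommand{\fs}{\mathfrak s}
\newcommand{\NN}{\mathcal N}
\newcommand{\II}{\mathcal I}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tr}{\triangleright}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[A graded recursion formula for $k$-Schur functions]
{A graded recursion formula for $k$-Schur functions and the $k$-charge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bravo and Lapointe obtained a Bernstein-type recursion for the $k$-Schur functions defined by $k$-tableaux at $t=1$. We prove the recursion for generic $t$, the functions being defined by the $k$-charge on $k$-tableaux. We also produce these functions with Bernstein operators that act on all polynomials in $k+1$ variables and obey explicit commutation relations. The proof establishes the conjecture of Lapointe and Pinto that the $k$-charge gives the $k$-Schur expansion of the Hall--Littlewood polynomials.
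\end{abstract}

\maketitle

\section{Introduction}

The $k$-Schur functions were discovered by Lapointe, Lascoux and Morse \cite{LLM} in connection with Macdonald positivity. They are indexed by the partitions with no part larger than $k$, and they depend on a parameter $t$. At $t=1$ they can be defined by counting $k$-tableaux \cite{LM2}, and they represent the Schubert classes in the homology of the affine Grassmannian \cite{Lam}. For this definition, Bravo and Lapointe \cite{BL} proved an analog of Bernstein's recursion for Schur functions:
\begin{equation}\label{eqBL}
s_\lambda^{(k)}=\sum_{\ell\ge0}(-1)^\ell\, h_{\lambda_1+\ell}\,e^\perp_{\ell,\lambda_1}\,s^{(k)}_{\hat\lambda}\qquad(t=1).
\end{equation}
Here $\hat\lambda=(\lambda_2,\lambda_3,\dots)$, and $e^\perp_{\ell,r}$ removes certain vertical strips. Their theorem does not see the parameter $t$. Moreover, as they point out, its operators act only on subspaces, so that one cannot ask for their commutation relations.

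For generic $t$, Blasiak, Morse, Pun and Summers \cite{BMPS1,BMPS2} have since shown that three definitions agree: those by Catalan functions, by strong tableaux and by $k$-split polynomials. We denote the common function by $\fs_\lambda^{(k)}$. The graded form of the definition used in \cite{BL} is not among the three. It rests on a statistic $\ch$ on $k$-tableaux, the $k$-charge of Lapointe and Pinto \cite{LP}, who conjectured that the Hall--Littlewood polynomials satisfy
\begin{equation}\label{eqLP}
H_\mu=\sum_{T\text{ of weight }\mu}t^{\ch(T)}\,\fs^{(k)}_{\operatorname{shape}(T)} .
\end{equation}
Dalal and Morse \cite{DM1,DM2} gave another formulation of the statistic; see also \cite{D,Book,MS}. A different positive expansion of $H_\mu$, in terms of strong tableaux, is proved in \cite{BMPS2}, where the definition by $k$-charge is listed as a separate candidate. To our knowledge \eqref{eqLP} has remained open.

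In this article we prove \eqref{eqBL} for generic $t$, for the functions defined by the $k$-charge, with explicit powers of $t$ and with Jing's operators in place of the $h_m$. We also introduce operators $C_0,\dots,C_k$, defined on all polynomials in $x_0,\dots,x_k$, such that
\begin{equation}\label{eqintro}
(\omega s^{(k)}_\lambda)(x_0,\dots,x_k)=\Pi\, C_{\lambda_1}C_{\lambda_2}\cdots C_{\lambda_m}\cdot1 ,
\end{equation}
where $\Pi$ is the Weyl symmetrizer. These operators have commutation relations and a one-term straightening law. We compute the right side of \eqref{eqintro} once with $k$-tableaux and once with raising operators, and the comparison proves \eqref{eqLP}. This comparison is the essential point. For the functions $\fs^{(k)}_\lambda$ alone, a graded recursion is close to the bounce path expansions of \cite{BMPS1}.

The operators $C_r$ belong to a deformation of the affine nilCoxeter algebra. Deformed affine divided differences are due to Elias, Juteau and Young \cite{EJY}, and undeformed ones were used by Lam and Shimozono \cite{LS} to build $k$-double Schur functions. Another Demazure operator formula for Catalan functions, in which the number of variables is governed by the number of rows, is given in \cite{BMP}. The walkers of Section~\ref{secwalk} are a form of the multiline queues of \cite{FM}, and Lemma~\ref{lemdem} is an exchange relation of the kind found in \cite{A,CMW}. The kernel in Section~\ref{secdiv} is a periodic version of Lascoux's nonsymmetric Cauchy kernel \cite{Las,FMO}.

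Two stronger statements are not proved here. We do not identify the original tableau atoms of \cite{LLM} with the other definitions. Also, \eqref{eqLP} concerns only the case $q=0$ of the conjectured $k$-Schur positivity of the Macdonald polynomials, on which Kato \cite{K} has conditional results.

\section{Definitions}

\subsection{Basic definitions}
We follow \cite{M} for symmetric functions and write $\Lambda$ for their ring over $\mathbb Q(t)$. We fix $k\ge1$ and put $n=k+1$. The symbol $\equiv$ means congruence modulo $n$. Rows of diagrams are numbered from the bottom. The cell $(i,j)$ has \emph{content} $j-i$, and its \emph{residue} is the class of $j-i$ in $\ZZ_n$. A partition $\lambda$ is \emph{$k$-bounded} if $\lambda_1\le k$.

Jing's operators \cite{J} are
\begin{equation}\label{eqjing}
\BB_m=\sum_{i,j\ge0}(-1)^it^j\,h_{m+i+j}\,e_i^\perp h_j^\perp\qquad(m\in\ZZ).
\end{equation}
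At $t=0$ they are the classical Bernstein operators, and at $t=1$ they multiply by $h_m$. We have $\BB_01=1$, and $\BB_m1=0$ for $m<0$. For a finitely supported sequence $\gamma$ of integers, let $H_\gamma=\BB_{\gamma_1}\BB_{\gamma_2}\cdots1$. If $\mu$ is a partition, $H_\mu$ is the modified Hall--Littlewood polynomial. It equals $s_\mu$ plus a combination of Schur functions higher in dominance order.

Let $\Lambda^k_t$ be the span of the $H_\mu$ with $\mu_1\le k$. For $f\in\Lambda$, put
\[
\overline f=(\omega f)(x_0,\dots,x_k).
\]
The map $f\mapsto\overline f$ is injective on $\Lambda^k_t$, since the lexicographically leading monomial of $\overline{H_\mu}$ is $x^{\mu'}$.

\subsection{Cores and the affine symmetric group}
The generator $\sigma_i$ ($i\in\ZZ_n$) of the affine symmetric group acts on $\ZZ$ by exchanging $u-1$ and $u$ for every $u\equiv i$. It acts on an $n$-core by adding all addable corners of residue $i$, or by removing all removable ones. An element is \emph{Grassmannian} if none of its reduced words ends in one of $\sigma_1,\dots,\sigma_k$.

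We use the following facts from \cite{LM1}. The Grassmannian elements are the elements
\begin{equation}\label{eqword}
w_\lambda=\cdots(\sigma_{\lambda_2-2}\cdots\sigma_0\sigma_{-1})(\sigma_{\lambda_1-1}\cdots\sigma_1\sigma_0),
\end{equation}
one for each $k$-bounded partition $\lambda$, and this word is reduced. When any reduced word of $w_\lambda$ is applied to the empty core, each letter adds cells. The resulting core has as many rows as $\lambda$, and the same top row.

For $A\subsetneq\ZZ_n$, let $\sigma_A$ be the product of the $\sigma_i$ with $i\in A$, in which $\sigma_{i+1}$ stands to the left of $\sigma_i$ whenever both occur.

\subsection{The $k$-charge}
A \emph{$k$-tableau} of shape $\lambda$ and weight $\mu=(\mu_1,\dots,\mu_m)$ is a sequence $T=(A_1,\dots,A_m)$ of proper subsets of $\ZZ_n$ such that
\[
|A_r|=\mu_r,\qquad |\mu|=|\lambda|,\qquad \sigma_{A_m}\cdots\sigma_{A_1}=w_\lambda .
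\]
The cells added by $\sigma_{A_r}$ form a horizontal strip, and we fill them with the letter $r$. This recovers the fillings of cores used in \cite{LM2,BL}; see \cite{LLMS}. Weights will always be partitions.

\begin{definition}[\cite{LP}; see also \cite{D,DM1}]\label{defch}
Choose the residue of the rightmost unused $1$ in $T$. Having chosen the residue $a$ for the letter $r-1$, choose for the letter $r$ the first unused residue of $A_r$ in the list $a-1,a-2,\dots,a-n$. Stop when there is none. This produces a \emph{standard sequence}, and we repeat until all residues of all letters are used.

In a standard sequence, let $r^\uparrow$ be the highest cell with the letter $r$ and the chosen residue. Let $\delta_r$ be the number of diagonals strictly between $r^\uparrow$ and $(r-1)^\uparrow$ that have the residue of the lower of these two cells. Put $I_1=0$ and
\[
I_r=\begin{cases}I_{r-1}+1+\delta_r&\text{if $r^\uparrow$ is east of $(r-1)^\uparrow$,}\\ I_{r-1}-\delta_r&\text{otherwise.}\end{cases}
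\]
The \emph{$k$-charge} $\ch(T)$ is the sum of the $I_r$ over all standard sequences.
\end{definition}

\begin{example}\label{exT}
Let $k=3$. With residues as subscripts,
\[
T=\begin{matrix}3_2\\2_3&3_0\\1_0&1_1&2_2&2_3&3_0\end{matrix}
\]
has shape $(3,2,1)$ and weight $(2,2,2)$. Its standard sequences are $1_1,2_3,3_2$ and $1_0,2_2,3_0$, with indices $0,0,0$ and $0,1,1$. Thus $\ch(T)=2$.
\end{example}

\subsection{$k$-Schur functions}
Let $K^{(k)}_{\lambda\mu}(t)=\sum_T t^{\ch(T)}$, the sum being over the $k$-tableaux of shape $\lambda$ and weight $\mu$. There is no such tableau unless $\lambda\unrhd\mu$, and exactly one if $\lambda=\mu$ \cite{LM1}. The following definition therefore makes sense.

\begin{definition}\label{defks}
The \emph{$k$-Schur functions} $s^{(k)}_\lambda$ form the basis of $\Lambda^k_t$ such that $H_\mu=\sum_\lambda K^{(k)}_{\lambda\mu}(t)\,s^{(k)}_\lambda$ for every $k$-bounded partition $\mu$.
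\end{definition}

At $t=1$ this is the definition used in \cite{BL}. On the other hand, for $\lambda$ of length $m$, let
\begin{equation}\label{eqcat}
\fs^{(k)}_\lambda=\prod_{i=1}^m\ \prod_{j=i+1}^{i+k-\lambda_i}(1-tR_{ij})\,H_\lambda .
\end{equation}
The product is to be expanded first. Then $R_{ij}$ adds $1$ to the $i$th entry of the subscript and subtracts $1$ from the $j$th. Factors with $j>m$ have no effect, since $H_\gamma=0$ when the last nonzero entry of $\gamma$ is negative. By \cite[Proposition~4.7]{BMPS1}, these are the $k$-Schur Catalan functions. They lie in $\Lambda^k_t$ \cite[Proposition~1.3]{BMPS2}, and this is their only property needed for the main theorem.

\section{Bernstein operators}\label{secbern}

Let $\NN$ be the $\mathbb Q(t)$-algebra generated by $\rho$ and the $D_i$ ($i\in\ZZ$), subject to
\begin{equation}\label{eqrel}
\begin{gathered}
D_{i-n}=tD_i,\qquad \rho D_i=D_{i-1}\rho,\qquad D_i^2=0,\\
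D_iD_j=D_jD_i\quad(i-j\not\equiv\pm1),\qquad D_iD_{i+1}D_i=D_{i+1}D_iD_{i+1}\quad(\text{if }k>1).
\end{gathered}
\end{equation}
Let $\II$ be the right ideal generated by $D_1,\dots,D_k$.

\begin{definition}
For $0\le r\le k$, the \emph{Bernstein operator} $C_r$ is $D_0D_1\cdots D_{r-1}\,\rho$. For a sequence $\alpha=(\alpha_1,\dots,\alpha_m)$ we write $C_\alpha=C_{\alpha_1}\cdots C_{\alpha_m}$.
\end{definition}

The algebra $\NN$ acts on $\mathbb Q(t)[x_0,\dots,x_k]$. Define $x_i$ for all $i\in\ZZ$ by $x_{i-n}=tx_i$, and let $\sigma_i$ act on subscripts. Put
\[
\rho:x_j\mapsto x_{j-1},\qquad \pi_if=\frac{x_{i-1}f-x_i\,\sigma_if}{x_{i-1}-x_i},\qquad D_i=x_i\pi_i .
\]
The operator $\pi_i$ depends only on the residue of $i$. It is linear over the $\sigma_i$-invariant polynomials, takes its values among them, and satisfies $\pi_i1=1$ and $\pi_ix_i=0$. All the relations \eqref{eqrel} follow at once, except the last. For that one, observe that conjugation by $x_{i-1}^2x_i$ turns $D_i$ and $D_{i+1}$ into ordinary divided differences in $x_{i-1}^{-1},x_i^{-1},x_{i+1}^{-1}$.

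The Weyl symmetrizer is the linear map
\[
\Pi\,x^\alpha=\det\bigl(x_i^{\alpha_j+k-j}\bigr)_{0\le i,j\le k}\Big/\det\bigl(x_i^{k-j}\bigr)_{0\le i,j\le k}.
\]
It is linear over symmetric polynomials, and $\Pi1=1$. If $1\le i\le k$ and $g$ is $\sigma_i$-invariant, then $\Pi(x_ig)=0$. Hence $\Pi\,\II=0$.

\begin{proposition}\label{propcomm}
For $0\le r<s\le k$ we have the commutation relation
\begin{equation}\label{eqcomm}
C_rC_s=t\,D_k\,C_{s-1}C_r .
\end{equation}
Furthermore,
\begin{equation}\label{eqCD}
\begin{gathered}
C_rD_r=0\quad(r\ge1),\qquad C_rD_{r+1}=C_{r+1}\quad(r<k),\\
C_rD_j=D_{j-1}C_r\quad(r+2\le j\le k).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Let $E=D_{-1}D_0\cdots D_{s-2}$. By \eqref{eqrel}, $D_iE=ED_{i-1}$ for $0\le i\le s-2$. Thus
\[
C_rC_s=D_0\cdots D_{r-1}E\rho^2=ED_{-1}\cdots D_{r-2}\,\rho^2=D_{-1}C_{s-1}C_r ,
\]
and $D_{-1}=tD_k$. The identities \eqref{eqCD} follow from $C_rD_j=D_0\cdots D_{r-1}D_{j-1}\rho$.
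\end{proof}

The next lemma straightens an arbitrary product.

\begin{lemma}\label{lemword}
Let $a_1,\dots,a_N$ be integers. If $\sigma_{a_N}\cdots\sigma_{a_1}$ is not a reduced word of any $w_\lambda$, then $D_{a_1}\cdots D_{a_N}\in\II$. If it is a reduced word of $w_\lambda$, let $g_j$ be the content of the highest cell added by $\sigma_{a_j}$. Then
\[
D_{a_1}\cdots D_{a_N}\,\rho^{\ell(\lambda)}=t^{e}\,C_\lambda,\qquad e=\frac1n\sum_{j}(g_j-a_j).
\]
\end{lemma}

\begin{proof}
A commutation or braid move on the residues changes the product only by a power of $t$. By Tits' theorem, such moves turn a nonreduced word into one with two equal adjacent letters. They turn a reduced word of a non-Grassmannian element into one with $a_1\not\equiv0$. This proves the first claim.

For the second, note that $D_{a_1}\cdots D_{a_N}=t^eD_{g_1}\cdots D_{g_N}$. For the word \eqref{eqword}, the $g_j$ are the contents of the cells of $\lambda$, read row by row, and so $D_{g_1}\cdots D_{g_N}\rho^{\ell(\lambda)}=C_\lambda$. It remains to see that $D_{g_1}\cdots D_{g_N}$ is unchanged by the moves.

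Encode a core $\gamma$ by the set $M=\{\gamma_j-j:j\ge1\}$, which is closed under subtracting $n$. The core $\sigma_i\gamma$ is encoded by $\sigma_iM$. In each residue class, call the least integer not in $M$ a \emph{gap}. Then $\sigma_i$ sends gaps to gaps. Adding a cell of content $u$ replaces $u-1$ by $u$ in $M$. So when $\sigma_i$ adds cells, the content of the highest one is the gap of residue $i$.

A commutation move therefore just exchanges two of the $g_j$. For a braid move, let $b$ and $c=b+1+vn$ be the gaps of residues $i$ and $i+1$ before the three letters are applied. The word $\sigma_i\sigma_{i+1}\sigma_i$ gives the contents $b,c,c-1$, and $\sigma_{i+1}\sigma_i\sigma_{i+1}$ gives $c,c-1,b+1$. Both products equal $t^{-2v}D_bD_{b+1}D_b$.
\end{proof}

\section{The main formula}

Let $1\le r\le k$, and let $\nu$ be a partition with $\nu_1\le r$. For a row $i$ of $\nu$, put $i^+=i+n-\nu_i$. For $1\le p\le k-r$, the $p$th \emph{path} is the sequence $p,p^+,p^{++},\dots$, continued as long as its terms are rows of $\nu$. These are bounce paths in the sense of \cite{BMPS1}. They are disjoint, because $i\mapsto i^+$ is strictly increasing and $i^+>k-r$. The $d$th term of a path has \emph{depth} $d$.

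A set $S$ of rows lying on the paths is \emph{$r$-admissible} if it contains at most one row of each path. We write $d(S)$ for the sum of the depths of its rows, and $\nu-\epsilon_S$ for the sequence obtained by subtracting $1$ from the parts indexed by $S$.

\begin{definition}
On the span of the $s^{(k)}_\nu$ with $\nu_1\le r$, define
\[
e^\perp_{\ell,r}\,s^{(k)}_\nu=\sum_S t^{d(S)}s^{(k)}_{\nu-\epsilon_S},\qquad
B^{(k)}_r=\sum_{\ell=0}^{k-r}(-1)^\ell\,\BB_{r+\ell}\,e^\perp_{\ell,r}.
\]
The first sum is over the $r$-admissible sets $S$ of size $\ell$ such that $\nu-\epsilon_S$ is a partition. Final zeros are ignored.
\end{definition}

We can now state our main theorem.

\begin{theorem}\label{thmmain}
For generic $t$ and every nonempty $k$-bounded partition $\lambda$, the functions of Definition~\ref{defks} satisfy
\begin{enumerate}
\item $B^{(k)}_{\lambda_1}\,s^{(k)}_{\hat\lambda}=s^{(k)}_\lambda$;
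\item $\overline{s^{(k)}_\lambda}=\Pi\,C_\lambda\,1$;
\item $s^{(k)}_\lambda=\fs^{(k)}_\lambda$. Equivalently, the conjecture \eqref{eqLP} holds.
\end{enumerate}
\end{theorem}

\begin{example}
Take $k=6$ and $\lambda=(4,4,3,2,2,1)$, the case worked out in \cite{BL}. The paths of $\hat\lambda$ are $(1,4)$ and $(2)$. Hence
\[
s^{(6)}_{443221}=\BB_4s^{(6)}_{43221}
-\BB_5\bigl(t\,s^{(6)}_{33221}+t\,s^{(6)}_{42221}+t^2s^{(6)}_{43211}\bigr)
+\BB_6\bigl(t^2s^{(6)}_{32221}+t^3s^{(6)}_{42211}\bigr).
\]
\end{example}

\begin{example}
For $k=2$ we have
\[
C_1^3\,1=D_0D_{-1}D_{-2}\,1=x_0^3+t\,x_0^2(x_1+x_2)+t^2x_0x_2(x_1+x_2).
\]
Applying $\Pi$ gives $s_3+t\,s_{21}$, in agreement with $s^{(2)}_{111}=s_{111}+t\,s_{21}$.
\end{example}

We first dispose of the admissible sets that do not give partitions.

\begin{lemma}\label{lemvanish}
If $S$ is $r$-admissible for $\nu$ and $\alpha=\nu-\epsilon_S$ is not a partition, then $C_\alpha\in\II$.
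\end{lemma}

\begin{proof}
If $\alpha_i<\alpha_{i+1}$, then $i\in S$, and $C_{\alpha_i}C_{\alpha_{i+1}}\in D_k\NN$ by \eqref{eqcomm}. It is therefore enough to prove the following claim: if $i$ lies on a path and no earlier row of that path is in $S$, then $C_{\alpha_1}\cdots C_{\alpha_{i-1}}D_k\in\II$. We use induction on $i$ and move $D_k$ to the left by \eqref{eqCD}. Note that $r<k$, since there is a path.

If $i\le k-r$, the subscript of $D$ is at least $r+2$ each time it meets a factor. It passes all of them and becomes $D_{k-i+1}\in\II$.

Otherwise $i=h^+$, where $h$ is the previous row of the path. Put $a=\nu_h=\alpha_h$, so that $i=h+n-a\ge h+2$. The factors in rows $i-1,\dots,h+2$ have subscripts at most $a$. So $D_k$ passes them, and we are left with $C_aC_{\alpha_{h+1}}D_{a+1}$ in rows $h$ and $h+1$. If $\alpha_{h+1}<a$, this is $C_aD_aC_{\alpha_{h+1}}=0$. If $\alpha_{h+1}=a$, it is $C_aC_{a+1}\in D_k\NN$, and the claim for $h$ applies.
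\end{proof}

The theorem rests on two propositions, which are proved in Sections~\ref{secwalk} and~\ref{secdiv}.

\begin{proposition}\label{propA}
For every $k$-bounded partition $\mu$,
\[
\overline{H_\mu}=\sum_\lambda K^{(k)}_{\lambda\mu}(t)\,\Pi\,C_\lambda\,1 .
\]
\end{proposition}

\begin{proposition}\label{propB}
There are functions $F_\alpha\in\Lambda$, indexed by the finite sequences $\alpha$ with entries in $\{0,\dots,k\}$, with the following properties.
\begin{enumerate}
\item[(a)] $F_{(\alpha,0)}=F_\alpha$, and $F_\alpha=0$ if $C_\alpha\in\II$.
\item[(b)] $\overline{F_\alpha}=\Pi\,C_\alpha\,1$.
\item[(c)] $F_\lambda=\fs^{(k)}_\lambda$ for every $k$-bounded partition $\lambda$.
\item[(d)] If $(r,\nu)$ is a $k$-bounded partition, then
\[
F_{(r,\nu)}=\sum_S(-1)^{|S|}t^{d(S)}\,\BB_{r+|S|}F_{\nu-\epsilon_S},
\]
where the sum is over all $r$-admissible sets $S$.
\end{enumerate}
\end{proposition}

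\begin{proof}[Proof of Theorem~\ref{thmmain}]
By Proposition~\ref{propA} and by (b) and (c), the function $H_\mu-\sum_\lambda K^{(k)}_{\lambda\mu}(t)\fs^{(k)}_\lambda$ is killed by $f\mapsto\overline f$. It lies in $\Lambda^k_t$, so it is zero. Comparing with Definition~\ref{defks} gives $s^{(k)}_\lambda=\fs^{(k)}_\lambda=F_\lambda$, which proves (3) and (2). By (a) and Lemma~\ref{lemvanish}, the only terms left in (d) are those for which $\nu-\epsilon_S$ is a partition. This proves (1).
\end{proof}

\begin{remark}
At $t=1$, part (1) is the theorem of \cite{BL}, with the same operators. Indeed, both formulas expand $s^{(k)}_\lambda$ in the products $h_ms^{(k)}_\nu$ with $\nu_1\le m\le k$. These products are linearly independent, since $h_ms^{(k)}_\nu$ is $s^{(k)}_{(m,\nu)}$ plus terms higher in dominance order \cite{LM2}.
\end{remark}

\begin{corollary}
For every sequence $\alpha$ with entries in $\{0,\dots,k\}$, the polynomial $\Pi\,C_\alpha1$ is either zero or a power of $t$ times a single $\overline{s^{(k)}_\lambda}$. The outcome is given by Lemma~\ref{lemword}, applied to the word $0,\dots,\alpha_1-1,\ -1,\dots,\alpha_2-2,\ \dots$.
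\end{corollary}

\begin{corollary}
The $k$-Schur functions defined by the $k$-charge coincide with those defined by strong tableaux and by $k$-split polynomials. Their Schur and $(k+1)$-Schur expansions have coefficients in $\mathbb N[t]$.
\end{corollary}

\begin{proof}
These statements are known for $\fs^{(k)}_\lambda$, by \cite[Theorem~1.8]{BMPS2} and \cite[Theorem~2.6]{BMPS1}.
\end{proof}

\section{The walkers}\label{secwalk}

In this section we prove Proposition~\ref{propA}. We write $\overline{H_\mu}$ as a sum of monomials, using the usual charge. We then replace the variables by the operators $D_i$, and the $k$-charge appears.

A \emph{configuration} is a list $p=(p_1,p_2,\dots)$ of integers with distinct residues. We write $x_p=\prod_jx_{p_j}$, and $p-\mathbf 1$ for the list of the $p_j-1$. Let $A\subsetneq\ZZ_n$ have no more elements than $p$ has entries. Define a configuration $q=p\tr A$ with $|A|$ entries as follows: $q_j$ is the largest integer $\le p_j$ whose residue is in $A$ and differs from those of $q_1,\dots,q_{j-1}$. We think of walkers who leave one after another. The $j$th starts at $p_j$ and steps down until it finds a free residue of $A$.

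For a $k$-bounded partition $\mu$ and a configuration $p$ with at least $\mu_1$ entries, define
\begin{equation}\label{eqG}
G_\emptyset(p)=1,\qquad G_\mu(p)=\sum_{|A|=\mu_1}x_{p\tr A}\,G_{\hat\mu}(p\tr A).
\end{equation}

\begin{lemma}\label{lemLS}
We have $G_\mu(k,k-1,\dots,0)=\overline{H_\mu}$.
\end{lemma}

\begin{proof}
The terms on the left are indexed by the sequences $(A_1,A_2,\dots)$ with $|A_r|=\mu_r$. To such a sequence associate the word $w^0w^1\cdots w^k$, where $w^c$ lists in decreasing order the $r$ with $c\in A_r$. At the first step, the $j$th walker stops at the $j$th largest element of $A_1\subset\{0,\dots,k\}$. Its later stops select the $j$th standard subword in the definition of the usual charge \cite[III.6]{M}. The index in that definition goes up by one exactly when the walker passes from residue $0$ to residue $k$. Since $x_{i-n}=tx_i$, the term equals $t^{\rm charge}\prod_cx_c^{|w^c|}$.

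The charge is constant on Knuth classes. By the dual RSK correspondence, the words of a class of shape $\lambda$, factored into $n$ decreasing words, have generating function $s_{\lambda'}(x_0,\dots,x_k)$. The lemma now follows from the theorem of Lascoux and Sch\"utzenberger \cite[III (6.5)]{M}, which states that $H_\mu=\sum_Pt^{{\rm charge}(P)}s_{\operatorname{shape}(P)}$ over the semistandard tableaux $P$ of weight $\mu$.
\end{proof}

Call $i$ an \emph{ascent} of $p$ if the residue $i-1$ occurs in $p$ and the residue $i$ does not occur before it. Put $\bar\sigma_ip=\sigma_ip$ if $i$ is an ascent, and $\bar\sigma_ip=p$ otherwise. Thus $\bar\sigma_ip$ is the unique element of $\{p,\sigma_ip\}$ of which $i$ is not an ascent.

\begin{lemma}\label{lemqueue}
Let $p'=\bar\sigma_ip$.
\begin{enumerate}
\item If $i\notin A$, then $p'\tr A=p\tr A$.
\item If $i-1\in A$ and $i\notin A$, then $p'\tr\sigma_iA=\sigma_i(p\tr A)$.
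\item If $i-1\in A$ and $i\in A$, then $p'\tr A=\bar\sigma_i(p\tr A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Merge each pair $\{u-1,u\}$ with $u\equiv i$ into one site, and give the merged residue room for $|A\cap\{i-1,i\}|$ walkers. The merged process is the same for $p$ and $p'$, and the same for $A$ and $\sigma_iA$. The true process projects onto the merged one unless the following happens: the walker starting on residue $i-1$ cannot stop there, while $i$ belongs to the set and is still free.

This does not happen if $i$ is not in the set. It does not happen if both residues are in the set, because an earlier walker that took $i-1$ has come through $i$. It never happens for $p'$, where a walker starting on $i-1$ is preceded by one starting on $i$.

This proves (1) and (2), and shows that the two sides of (3) agree up to $\sigma_i$. Finally, in (3) the residue $i-1$ can be taken before $i$ only by a walker starting on $i-1$, and this is impossible for $p'$. So $i$ is not an ascent of $p'\tr A$.
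\end{proof}

\begin{lemma}\label{lemdem}
We have $\pi_iG_\mu(p)=G_\mu(\bar\sigma_ip)$.
\end{lemma}

\begin{proof}
We use induction on the length of $\mu$. Put $Z(q)=x_qG_{\hat\mu}(q)$. There are three cases.

If $q$ contains both or neither of the residues $i-1$ and $i$, then $x_q$ is $\sigma_i$-invariant, and $\pi_iZ(q)=Z(\bar\sigma_iq)$.

If $q$ contains $i$ but not $i-1$, then $G_{\hat\mu}(q)=\pi_iG_{\hat\mu}(q)$ is invariant, and $\pi_iZ(q)=0$.

If $q$ contains $i-1$ but not $i$, we use the identity $\pi_i(x_{u-1}g)=x_{u-1}g+x_u\pi_ig$, valid for $u\equiv i$. It gives $\pi_iZ(q)=Z(q)+Z(\sigma_iq)$.

Now apply $\pi_i$ to \eqref{eqG}. By Lemma~\ref{lemqueue} we obtain each term $Z(\bar\sigma_ip\tr A)$ exactly once.
\end{proof}

If the configuration $q$ has at most $k$ entries, let $D_q$ be the product of the $D_{q_j}$, in which a factor of residue $i$ stands to the left of a factor of residue $i+1$ whenever both occur.

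\begin{lemma}\label{lemswap}
We have $x_qG_\nu(q)=D_q\,G_\nu(q-\mathbf 1)$.
\end{lemma}

\begin{proof}
Apply the factors of $D_q$ from right to left. We claim that after the factors indexed by a set $J$, the result is $\prod_{j\in J}x_{q_j}\cdot G_\nu(q')$, where $q'_j=q_j$ for $j\in J$ and $q'_j=q_j-1$ otherwise.

Let the next factor be $D_{q_j}$, with $q_j\equiv i$. A factor of residue $i-1$ has not yet been applied, so the monomial is $\sigma_i$-invariant. A factor of residue $i+1$, if there is one, has already been applied, so the residue $i$ does not occur in $q'$. Hence $\bar\sigma_i$ raises $q'_j$ to $q_j$ and changes nothing else. The claim follows from Lemma~\ref{lemdem}.
\end{proof}

Let $\mu$ have length $m$. Applying Lemma~\ref{lemswap} repeatedly in \eqref{eqG}, and using Lemma~\ref{lemLS}, we get
\begin{equation}\label{eqHD}
\overline{H_\mu}=\sum_{|A_r|=\mu_r}D_{q^{(1)}}D_{q^{(2)}}\cdots D_{q^{(m)}}\,1,
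\end{equation}
where
\[
q^{(1)}=(k,\dots,0)\tr A_1,\qquad q^{(r+1)}=(q^{(r)}-\mathbf 1)\tr A_{r+1}.
\]
If $T=(A_1,\dots,A_m)$ is a $k$-tableau, then $q^{(1)}=(\mu_1-1,\dots,0)$. The residues of $q^{(1)}_j,q^{(2)}_j,\dots$ then form the $j$th standard sequence of Definition~\ref{defch}.

\begin{example}
For the tableau of Example~\ref{exT}, the configurations are $(1,0)$, $(-1,-2)$ and $(-2,-4)$. The corresponding product in \eqref{eqHD} is
\[
D_0D_1\cdot D_{-2}D_{-1}\cdot D_{-4}D_{-2}=t^2\,D_0D_1D_2\cdot D_{-1}D_0\cdot D_{-2},
\]
and the exponent of $t$ is the $k$-charge.
\end{example}

\begin{lemma}\label{lemturn}
For a $k$-tableau, $0<q^{(r)}_j-q^{(r+1)}_j<n$.
\end{lemma}

\begin{proof}
Put $p^{(r)}=q^{(r)}-\mathbf 1$ and $w_r=\sigma_{A_r}\cdots\sigma_{A_1}$. We first show, by induction on $r$, that
\begin{equation}\label{eqdesc}
\text{if $i$ is an ascent of $p^{(r)}$, then }\ell(\sigma_iw_r)<\ell(w_r).
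\end{equation}
The hypothesis says that $i+1$ is an ascent of $q^{(r)}$, and in particular $i\in A_r$. If $i+1\notin A_r$, then $\sigma_{A_r}$ has a reduced word beginning with $\sigma_i$, and we are done. Suppose that $i+1\in A_r$. Then $r>1$, since $q^{(1)}=(\mu_1-1,\dots,0)$. By Lemma~\ref{lemqueue}(3), $i+1$ is an ascent of $p^{(r-1)}$, and so $\sigma_{i+1}$ shortens $w_{r-1}$. As $\sigma_i\sigma_{A_r}=\sigma_{A_r}\sigma_{i+1}$, we obtain \eqref{eqdesc}.

The difference in the lemma lies between $1$ and $n$ by construction. Suppose that it is $n$, and let $i\equiv q^{(r)}_j$. The $j$th walker starts on residue $i-1$ and goes all the way round to $i$, which was therefore free. So no earlier walker started on $i$, and $\sigma_i$ shortens $w_r$ by \eqref{eqdesc}. Moreover $i-1\notin A_{r+1}$. Otherwise an earlier walker would have taken $i-1$ after passing the free residue $i$. Hence $\sigma_{A_{r+1}}$ has a reduced word ending in $\sigma_i$. This contradicts $\ell(w_{r+1})=\ell(w_r)+|A_{r+1}|$.
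\end{proof}

\begin{proof}[Proof of Proposition~\ref{propA}]
Apply $\Pi$ to \eqref{eqHD}. The left side is symmetric, so it is unchanged. By Lemma~\ref{lemword}, only the $k$-tableaux survive on the right. A $k$-tableau $T$ of shape $\lambda$ contributes $t^e\,\Pi\,C_\lambda1$, where
\[
e=\sum_{j,r}\frac{g^{(r)}_j-q^{(r)}_j}{n}
\]
and $g^{(r)}_j$ is the content of the cell $r^\uparrow$ of the $j$th standard sequence. We fix $j$, drop it from the notation, and show that $(g^{(r)}-q^{(r)})/n=I_r$.

Both sides vanish for $r=1$. Put $\Delta=g^{(r)}-g^{(r-1)}$. By Lemma~\ref{lemturn}, $\Delta\not\equiv0$, and the left side increases by $\lceil\Delta/n\rceil$ from $r-1$ to $r$.

If $r^\uparrow$ is not east of $(r-1)^\uparrow$, it is strictly higher, and so $\Delta<0$. If it is east, it is at most one row higher, because the letters $r-1$ and $r$ each fill a horizontal strip. Then $\Delta\ge0$, and so $\Delta>0$. In both cases $\delta_r=\lfloor|\Delta|/n\rfloor$, and therefore $I_r-I_{r-1}=\lceil\Delta/n\rceil$. We conclude that $e=\ch(T)$.
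\end{proof}

\section{The divided differences}\label{secdiv}

It remains to prove Proposition~\ref{propB}. Introduce variables $y_i$ ($i\in\ZZ$) with $y_{i+n}=ty_i$. On power series in $y_0,\dots,y_k$ with coefficients in $\Lambda$, define
\[
\tau:y_j\mapsto y_{j+1},\qquad \partial_i=\frac{1-\sigma_i}{y_i-y_{i-1}},
\]
where $\sigma_i$ now acts on the $y$'s only. The operators $\partial_i$ and $\tau$ satisfy the relations \eqref{eqrel} of $D_i$ and $\rho$, with all products reversed. The operator corresponding to $C_r$ is
\[
C^*_r=\tau\,\partial_{r-1}\cdots\partial_0=\partial_r\cdots\partial_1\,\tau .
\]
Let
\[
U=\prod_{j\ge0}\ \sum_{d\ge0}h_d\,y_j^d=\exp\sum_{d\ge1}\frac{p_d\cdot(y_0^d+\dots+y_k^d)}{d\,(1-t^d)},
\]
where $p_d$ is the power sum. For a polynomial $f$ in the $y$'s and $\alpha=(\alpha_1,\dots,\alpha_m)$, put
\[
\langle\alpha\mid f\rangle=\omega\,C^*_{\alpha_m}\cdots C^*_{\alpha_1}(fU)\big|_{y=0},\qquad F_\alpha=\langle\alpha\mid1\rangle .
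\]

\begin{proof}[Proof of Proposition~\ref{propB}(a) and (b)]
The operator $C_0^*=\tau$ does not change the value at $y=0$. The series $U$ is symmetric, so it is killed by $\partial_1,\dots,\partial_k$. This gives (a).

For (b), consider the kernel
\[
K=\prod_{i=0}^k\ \prod_{j\ge i}\frac1{1-x_iy_j}=U(x_0,\dots,x_k)\prod_{0\le j<i\le k}(1-x_iy_j).
\]
Since $x_{i+n}y_{j+n}=x_iy_j$, the index $i$ in the first product may run over any set of representatives modulo $n$. It follows that $\rho K=\tau K$. It also follows that $K^+=K/(1-x_iy_{i-1})$ is invariant under $\sigma_i$, acting either on the $x$'s or on the $y$'s. Hence
\[
D_iK=x_iK^+=\partial_iK .
\]
Operators in $x$ commute with operators in $y$, and so $C_\alpha K=C^*_{\alpha_m}\cdots C^*_{\alpha_1}K$.

In every monomial $x^\beta$ of $\prod_{j<i}(1-x_iy_j)$ we have $\beta_i\le i$. The numbers $\beta_i+k-i$ thus lie in $\{0,\dots,k\}$, and they are distinct only if $\beta=0$. Therefore $\Pi K=U(x_0,\dots,x_k)$. Applying $\Pi$ to the formula for $C_\alpha K$ and setting $y=0$ gives (b).
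\end{proof}

\begin{lemma}\label{lemstep}
Let $0\le r\le k$ and $a\ge0$, and let $g$ be a polynomial in $y_r,\dots,y_{k-1}$. Then
\begin{equation}\label{eqstep}
\langle(r,\nu)\mid y_k^a\,g\rangle=(-t)^a\sum_{\ell=0}^{k-r}\BB_{r-a+\ell}\,\bigl\langle\nu\mid e_\ell(y_{r+1},\dots,y_k)\,\tau g\bigr\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The operators $h_i^\perp$ and $e_i^\perp$ multiply $U$ by $h_i$ and $e_i$ evaluated at $y_0,y_1,y_2,\dots$. So \eqref{eqjing} gives
\begin{equation}\label{eqBU}
\omega\BB_m\omega\,U=U\sum_{d\ge0}(-1)^de_{m+d}\,h_d(y_0,\dots,y_k).
\end{equation}
On the other hand, $\tau U=U\sum_j(-y_0)^je_j$ and $\partial_r\cdots\partial_1y_0^j=(-1)^rh_{j-r}(y_0,\dots,y_r)$. The polynomial $\tau g$ involves only $y_{r+1},\dots,y_k$, and so it commutes with $\partial_1,\dots,\partial_r$. Since $\tau y_k=ty_0$, we find
\[
C_r^*(y_k^agU)=(-t)^a(\tau g)\,U\sum_{d\ge0}(-1)^de_{r-a+d}\,h_d(y_0,\dots,y_r).
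\]
Substitute $h_d(y_0,\dots,y_r)=\sum_\ell(-1)^\ell e_\ell(y_{r+1},\dots,y_k)\,h_{d-\ell}(y_0,\dots,y_k)$ and compare with \eqref{eqBU}. This yields
\[
C_r^*(y_k^agU)=(-t)^a\sum_\ell e_\ell(y_{r+1},\dots,y_k)\,(\tau g)\;\omega\BB_{r-a+\ell}\,\omega\,U .
\]
The remaining operators $C^*_{\nu_i}$ commute with operators on $\Lambda$, and \eqref{eqstep} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propB}(c)]
Let $\lambda$ have length $m$, and let $f=y_k^{a_1}y_{k-1}^{a_2}\cdots$ be a monomial in $y_{\lambda_1},\dots,y_k$. We prove by induction on $m$ that
\[
\langle\lambda\mid f\rangle=(-t)^{a_1+a_2+\cdots}\prod_{i=1}^m\ \prod_{j=i+1}^{i+k-\lambda_i}(1-tR_{ij})\,H_{\lambda-a}.
\]
The case $f=1$ is (c). For $m=0$, both sides are $1$ if $a=0$, and $0$ otherwise.

For $m>0$, apply \eqref{eqstep} with $r=\lambda_1$ and $\tau g=y_k^{a_2}y_{k-1}^{a_3}\cdots$. Only variables with subscript larger than $\lambda_1$ occur on the right, so the induction hypothesis applies to $\hat\lambda$. A monomial of $e_\ell(y_{r+1},\dots,y_k)$ has the form $\prod_{p\in P}y_{k+1-p}$, with $P\subset\{1,\dots,k-r\}$ of size $\ell$. It contributes $(-t)^\ell$ and lowers the entries $p+1$ of the subscript, for $p\in P$, while the first entry is raised by $\ell$. The sum over $P$ is the factor $\prod_{j=2}^{1+k-\lambda_1}(1-tR_{1j})$, as required.
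\end{proof}

\begin{proof}[Proof of Proposition~\ref{propB}(d)]
By \eqref{eqstep} with $a=0$ and $g=1$, it is enough to show that, for $P\subset\{1,\dots,k-r\}$,
\begin{equation}\label{eqpaths}
\Bigl\langle\nu\Bigm|\prod_{p\in P}y_{k+1-p}\Bigr\rangle=(-1)^{|P|}\sum_St^{d(S)}F_{\nu-\epsilon_S},
\end{equation}
where $S$ consists of one row from each path indexed by $P$.

Let $a\ge1$, and let $W$ be a series symmetric in $y_0,\dots,y_{a-1}$. Then $\tau W$ is symmetric in $y_1,\dots,y_a$, and so $C_a^*W$ and $C^*_{a-1}W$ are again symmetric in $y_0,\dots,y_{a-1}$. From $\partial_iy_{i-1}=y_i\partial_i-1$ we get
\[
\partial_a\cdots\partial_1\,y_0=y_a\,\partial_a\cdots\partial_1-\sum_{i=1}^a\partial_a\cdots\partial_{i+1}\partial_{i-1}\cdots\partial_1 .
\]
For $i<a$, the factor $\partial_{i+1}$ moves to the right and kills $\tau W$. We thus have the two rules
\[
C_a^*\,y_j=y_{j+1}\,C_a^*\quad(a\le j<k),\qquad
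C_a^*(y_kW)=t\,y_a\,C_a^*W-t\,C^*_{a-1}W .
\]

Use them to move the variables in \eqref{eqpaths} to the left through $C^*_{\nu_1},C^*_{\nu_2},\dots$. Because $\nu$ is weakly decreasing, the rules always apply: just before row $i$, the variables have subscripts at least $\nu_i$, and they multiply a series symmetric in $y_0,\dots,y_{\nu_i-1}$.

The variable $y_{k+1-p}$ becomes $y_k$ just before row $p$. A variable equal to $y_k$ just before row $i$ has two fates. It may disappear, leaving a factor $-t$ and lowering $\nu_i$ by one. Or it becomes $t\,y_{\nu_i}$, and the variable is $y_k$ again just before row $i^+$. Each variable thus follows its own path. The paths are disjoint, so two variables never reach $y_k$ together.

A term in which some variable survives the last row vanishes at $y=0$. A variable that disappears at depth $d$ contributes $-t^d$. This proves \eqref{eqpaths}.
\end{proof}

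\end{document}
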